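\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\s{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\def\FL{\mathfrak{L}}
\def\FN{\mathfrak{N}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title[Prime Lie algebras of subquadratic growth]{Prime Lie algebras of subquadratic growth in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Bergman's gap theorem and the Small--Stafford--Warfield theorem both fail for prime Lie algebras of characteristic zero. For every unbounded non-decreasing function $r(n)\leq n$ there is a two-generated prime Lie algebra of growth $nr(n)$, no non-zero ideal of which satisfies a polynomial identity. We also construct finitely generated Lie algebras whose only non-zero proper ideal is simple of codimension one, and whose growth is arbitrarily close to linear along a subsequence.
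\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\g$ be a Lie algebra over a field $F$, generated by a finite dimensional subspace $V$. Its growth function is:
$$\gamma_\g(n)=\dim_F\left(V^{[1]}+\cdots+V^{[n]}\right),$$
where $V^{[i]}$ is the span of the brackets of $i$ elements of $V$. We write $f\sim g$ if $f(n)\leq Cg(Cn)$ and $g(n)\leq Cf(Cn)$ for some constant $C$; up to this equivalence, $\gamma_\g$ does not depend on $V$. The Gelfand--Kirillov dimension of $\g$ is $\GKdim\g=\limsup_n \log\gamma_\g(n)/\log n$. The same definitions apply to associative algebras.

Two theorems govern finitely generated associative algebras of slow growth. By Bergman's gap theorem \cite[Theorem~2.5]{KL}, none of them has Gelfand--Kirillov dimension strictly between $1$ and $2$. By the theorem of Small, Stafford and Warfield \cite{SSW}, those of dimension one satisfy a polynomial identity. Mart\'inez and Zelmanov \cite{MZ} obtained analogs for Jordan algebras.

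Lie algebras have no such gap, but the known counterexamples are of two special kinds. Those of the first kind exist over every field and have non-zero abelian ideals. They include Petrogradsky's solvable algebras \cite{Pet97}, and the semidirect products by which Greenfeld \cite{Gr26} recently realized all increasing, polynomially bounded functions. Those of the second kind are self-similar. They are built from truncated polynomial or Grassmann variables, so they are either Lie algebras of positive characteristic \cite{Pet06,SZ} or superalgebras \cite{Pet16}.

For simple Lie algebras of characteristic zero, the known results point to rigidity at slow growth. Although such algebras realize a wide range of superpolynomial functions \cite{Gr20}, the $\mathbb{Z}$-graded ones of polynomial growth with finite dimensional components are classified \cite{Mat92}. Mathieu \cite{Mat26} asks whether every simple Lie algebra of linear growth is the algebra of vector fields on a curve, and proves this under additional hypotheses.

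This leaves the problem of whether, in characteristic zero, the two associative theorems become true for Lie algebras once abelian ideals are excluded. To the best of our knowledge this was open. We show that both fail, even for \textit{prime} Lie algebras, that is, those in which no two non-zero ideals commute.

\begin{thm}\label{thm_prime}
Let $F$ be a field of characteristic zero, and let $r:\mathbb{N}\rightarrow\mathbb{N}$ be non-decreasing and unbounded, with $1\leq r(n)\leq n$. Then there exists a two-generated, graded, prime Lie algebra $\g$ over $F$ such that:
$$\gamma_\g(n)\sim nr(n).$$
Moreover, no non-zero ideal of $\g$ satisfies a polynomial identity.
\end{thm}

In particular, every $\alpha\in[1,2]$ is the Gelfand--Kirillov dimension of a finitely generated prime Lie algebra (Corollary \ref{cor_GK}). These algebras have a locally nilpotent ideal of codimension one. If slow growth is required only along a subsequence, that ideal can be replaced by a simple one:

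\begin{thm}\label{thm_simple}
Let $F$ be a field of characteristic zero, and let $r:\mathbb{N}\rightarrow\mathbb{N}$ be non-decreasing and unbounded. Then there exists a finitely generated Lie algebra $\h$ over $F$, satisfying no polynomial identity, whose only non-zero proper ideal is simple of codimension one, and such that:
$$\gamma_\h(n)\leq nr(n)\quad\text{for infinitely many } n.$$
\end{thm}

Neither algebra is simple. We do not answer Mathieu's question, nor do we decide whether a simple Lie algebra of characteristic zero can have dimension in $(1,2)$.

The proof of Theorem \ref{thm_prime} has three ingredients:
\begin{itemize}
\item A pairing between a free Lie algebra and rooted trees. It is a version with polynomial coefficients of the configuration pairing of Sinha and Walter \cite{SW}. Families of decorated trees which are closed under cutting edges play the role that hereditary languages play for monomial algebras;
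\item A sparse set of trees with two vertices, which prescribes the growth. This is in the spirit of the examples in \cite{Pet97};
\item A recurrence mechanism: any two trees of the family are eventually joined by a very long edge. Long connecting words are a classical source of prime monomial algebras, as in Zelmanov's example \cite{Zel79}. The new point is that if the edge joins the two \textit{roots}, then the number of trees which must be added to the family does not depend on its length.
\end{itemize}
Theorem \ref{thm_simple} uses a recursion modelled on \cite{Pet06,SZ}, followed by the passage from a simple associative algebra to its commutator Lie algebra, which was applied to growth problems in \cite{Gr20}.

Throughout, $F$ is a field of characteristic zero.

\section{Rooted trees and free Lie algebras}\label{sec:trees}

Let $\FL$ be the free Lie algebra on $x,y$, graded by $\deg x=\deg y=1$, and let $\FN$ be the ideal generated by $y$. Put $X=\ad x$ and $y_a=X^ay$. Then $\FL=Fx\oplus\FN$, and $\FN$ is generated as a Lie algebra by $y_0,y_1,\dots$

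By a \textit{tree} we mean a finite rooted tree, which we identify with its set of vertices. Let $S$ be a tree with root $\rho$, and let $v\neq\rho$ be a vertex. Deleting the edge between $v$ and its parent splits $S$ into two trees: $S_v$, rooted at $v$, and $S^v$, rooted at $\rho$. We attach a commuting variable $p_v$ to each vertex.

\begin{lem}\label{lem_Phi}
There are linear maps $\Phi_S:\FN\rightarrow F[p_v: v\in S]$, one for each tree $S$ and compatible with isomorphisms of trees, such that:
\begin{enumerate}
\item $\Phi_S(y)=1$ if $|S|=1$, and $\Phi_S(y)=0$ otherwise;
\item $\Phi_S(Xw)=\left(\sum_{v\in S}p_v\right)\Phi_S(w)$;
\item $\Phi_S([u,w])=\sum_{v\neq\rho}\left(\Phi_{S_v}(u)\Phi_{S^v}(w)-\Phi_{S_v}(w)\Phi_{S^v}(u)\right)$;
\item if $w\in\FN$ is a Lie monomial of degree $n$, then $\Phi_S(w)$ is homogeneous of degree $n-|S|$, and it vanishes unless $y$ occurs in $w$ exactly $|S|$ times.
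\end{enumerate}
\end{lem}

\begin{proof}
For $a,b\in S$, let $\varepsilon(a,b)$ be $1$ if $b$ is the parent of $a$, $-1$ if $a$ is the parent of $b$, and $0$ otherwise. Consider the commutative algebra:
$$Z_S=F[p_v,z_v: v\in S]/(z_v^2: v\in S)$$
with the Poisson bracket for which the $p_v$ are central and $\{z_a,z_b\}=\varepsilon(a,b)z_az_b$. (This is a log-canonical bracket, and it descends to the quotient by any monomial ideal.) For $A\subseteq S$ write $z^A=\prod_{a\in A}z_a$. Then:
$$\{z^A,z^B\}=\Big(\sum_{a\in A,\,b\in B}\varepsilon(a,b)\Big)z^Az^B.$$
The map $\delta(z^A)=\left(\sum_{a\in A}p_a\right)z^A$, extended linearly over the $p_v$, is a derivation of the bracket. Hence there is a homomorphism of Lie algebras:
$$\FL\rightarrow F\delta\ltimes Z_S,\qquad x\mapsto\delta,\quad y\mapsto\sum_{v\in S}z_v.$$
For $w\in\FN$, define $\Phi_S(w)$ to be the coefficient of $z^S$ in the image of $w$.

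If $A,B$ are connected and $\{z^A,z^B\}\neq0$, then $A\cup B$ is connected. So the image of $w$ involves only monomials $z^A$ for which $A$ is a subtree, which we root at its vertex nearest to $\rho$. Setting $z_v=0$ for $v\notin A$ identifies the coefficient of $z^A$, and we get:
\begin{equation}\label{eq_image}
w\mapsto\sum_{A\text{ a subtree of }S}\Phi_A(w)z^A.
\end{equation}
The partitions of $S$ into two subtrees are the pairs $\{S_v,S^v\}$, and $\{z^{S_v},z^{S^v}\}=z^S$. This proves (3). Properties (1) and (2) are immediate. Property (4) holds because each occurrence of $x$ contributes one factor $p_v$, and each occurrence of $y$ contributes one factor $z_v$.
\end{proof}

Write $\partial_v=\partial/\partial p_v$. A \textit{test} is a pair $\tau=(S,K)$, taken up to isomorphism, where $S$ is a tree and $K$ is a non-zero homogeneous polynomial in the differences $\partial_a-\partial_b$ for $a,b\in S$. Its \textit{order} is $\ord\tau=\deg K$. A test defines a linear map $\pi_\tau:\FN\rightarrow F[P]$ by:
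$$\pi_\tau(w)=\left(K\Phi_S(w)\right)\big|_{p_\rho=P,\ p_v=0\text{ for }v\neq\rho}.$$
The differences $\partial_a-\partial_b$ commute with multiplication by $\sum_{v\in S} p_v$. Therefore:
\begin{equation}\label{eq_linear}
\pi_\tau(Xw)=P\,\pi_\tau(w).
\end{equation}
If $w$ is homogeneous of degree $n$, then $\pi_\tau(w)$ is a scalar multiple of $P^{n-|S|-\ord\tau}$, and is zero when this exponent is negative.

We call a family $\cC$ of tests \textit{closed} if for every $(S,K)\in\cC$ and every vertex $v\neq\rho$ of $S$, the operator $K$ is a linear combination of products:
\begin{equation}\label{eq_closed}
K_1K_2(\partial_v-\partial_\rho)^m,\qquad (S_v,K_1),\ (S^v,K_2)\in\cC,\quad m\geq0.
\end{equation}
By homogeneity, we may then assume that $\deg K_1+\deg K_2+m=\deg K$ in every term. A union of closed families is closed.

\begin{lem}\label{lem_ideal}
Let $\cC$ be a closed family. Then $I(\cC)=\bigcap_{\tau\in\cC}\Ker\pi_\tau$ is a graded ideal of $\FL$, and the homogeneous components of $\FN/I(\cC)$ satisfy:
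$$\dim_F\left(\FN/I(\cC)\right)_n\leq\#\{\tau\in\cC:\ \ord\tau<n\}.$$
\end{lem}

\begin{proof}
Each $\pi_\tau$ sends distinct homogeneous components to multiples of distinct powers of $P$, and it vanishes in degree $n$ unless $\ord\tau<n$. Hence $I(\cC)$ is graded and the bound holds. By \eqref{eq_linear}, $I(\cC)$ is stable under $X$.

Let $u\in I(\cC)$, $w\in\FN$ and $\tau=(S,K)\in\cC$. By Lemma \ref{lem_Phi}(3) and \eqref{eq_closed}, the polynomial $K\Phi_S([u,w])$ is a linear combination of terms:
$$(\partial_v-\partial_\rho)^m\left(K_1\Phi_{S_v}(u_1)\cdot K_2\Phi_{S^v}(u_2)\right),$$
where $(u_1,u_2)$ is $(u,w)$ or $(w,u)$, and the tests $\tau_1=(S_v,K_1)$ and $\tau_2=(S^v,K_2)$ belong to $\cC$. Set all variables except $p_v$ and $p_\rho$ equal to zero. This substitution commutes with $\partial_v-\partial_\rho$, so the term becomes:
$$(\partial_v-\partial_\rho)^m\left(\pi_{\tau_1}(u_1)(p_v)\cdot\pi_{\tau_2}(u_2)(p_\rho)\right).$$
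One of the two factors is the zero polynomial. Thus $\pi_\tau([u,w])=0$.
\end{proof}

\section{Grafting along long edges}\label{sec:graft}

Let $\tau=(A,K)$ and $\sigma=(B,K')$ be tests on disjoint trees, with roots $\alpha$ and $\beta$ respectively, and let $T\geq0$. We define a test $\tau*_T\sigma$. Its tree is obtained by making $\alpha$ a child of $\beta$, so that its root is $\beta$. Its operator is:
$$KK'(\partial_\alpha-\partial_\beta)^T.$$
We think of $T$ as the length of the new edge.

\begin{lem}\label{lem_graft}
Let $\cD$ be a finite closed family, and let $D$ be the largest order of a test in $\cD$. For $T\geq0$ put:
$$\cD[T]=\{\tau*_{T+j}\sigma:\ \tau,\sigma\in\cD,\ \ 0\leq j\leq D-\ord\tau\}.$$
Then $\cD\cup\cD[T]$ is closed. The family $\cD[T]$ consists of at most $(D+1)|\cD|^2$ tests, all of order at least $T$.
\end{lem}

\begin{proof}
Only closedness requires proof. Take $\tau*_{T+j}\sigma\in\cD[T]$, with notation as above, and a vertex $v\neq\beta$ of its tree.

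If $v=\alpha$, then the operator already has the form \eqref{eq_closed}, with the tests $\tau$ and $\sigma$.

If $v\in B$, expand $K'$ into terms $K_1K_2(\partial_v-\partial_\beta)^m$ using the closedness of $\cD$. This gives an expansion of the form \eqref{eq_closed}, with the tests $(B_v,K_1)\in\cD$ and $\tau*_{T+j}(B^v,K_2)\in\cD[T]$.

If $v\in A$ and $v\neq\alpha$, expand $K$ into terms $K_1K_2(\partial_v-\partial_\alpha)^m$, with $\deg K_2+m\leq\ord\tau$. Now apply the binomial formula to:
$$\partial_v-\partial_\alpha=(\partial_v-\partial_\beta)-(\partial_\alpha-\partial_\beta).$$
We obtain an expansion of the form \eqref{eq_closed}, with the tests $(A_v,K_1)\in\cD$ and $(A^v,K_2)*_{T+j+i}\sigma$ for $0\leq i\leq m$. The latter belong to $\cD[T]$, since:
\[
j+i+\deg K_2\leq j+\ord\tau\leq D.\qedhere
\]
\end{proof}

Next, we show that a chain of long edges isolates one monomial of a multilinear polynomial. We regard Lie polynomials as elements of the free associative algebra.

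\begin{lem}\label{lem_chain}
Let $k\geq2$, let $w_1,\dots,w_k\in\FN$ be homogeneous of degree at most $d$, and let $\tau_1,\dots,\tau_k$ be tests with $\pi_{\tau_i}(w_i)\neq0$. Suppose that $T_1\geq d$ and $T_{i+1}\geq T_i+d$ for $1\leq i\leq k-2$, and put:
$$\theta=\left(\cdots\left((\tau_1*_{T_1}\tau_2)*_{T_2}\tau_3\right)\cdots\right)*_{T_{k-1}}\tau_k.$$
Then there exist $a_1,\dots,a_k\geq0$ such that:
$$\pi_\theta\left(f(X^{a_1}w_1,\dots,X^{a_k}w_k)\right)\neq0$$
for every multilinear Lie polynomial $f(t_1,\dots,t_k)$ in which $t_1t_2\cdots t_k$ has a non-zero coefficient.
\end{lem}

\begin{proof}
Write $\pi_{\tau_i}(w_i)=\lambda_iP^{e_i}$, where $\lambda_i\neq0$ and $0\leq e_i<d$. Put $T_k=T_{k-1}+d$, and for $1\leq i\leq k$ let:
$$a_i=T_i-e_i,\qquad u_i=X^{a_i}w_i.$$
Write $f=\sum_\kappa c_\kappa t_{\kappa(1)}\cdots t_{\kappa(k)}$, where $\kappa$ runs over the permutations of $\{1,\dots,k\}$. The tree $S$ of $\theta$ is the disjoint union of the trees $B_1,\dots,B_k$ of $\tau_1,\dots,\tau_k$, and the root of $B_j$ is a child of the root of $B_{j+1}$. Denote the variable at the root of $B_j$ by $p_j$, and the corresponding derivative by $\partial_j$.

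By \eqref{eq_image}, $\Phi_S(f(u_1,\dots,u_k))$ is a sum over the ordered partitions $(A_1,\dots,A_k)$ of $S$ into subtrees. The term of such a partition is $\prod_i\Phi_{A_i}(u_i)$, multiplied by the coefficient of $z^S$ in $f(z^{A_1},\dots,z^{A_k})$.

Suppose that some $A_i$ contains the roots of both $B_j$ and $B_{j+1}$. Then the factor $(\partial_j-\partial_{j+1})^{T_j}$ of the operator of $\theta$ acts only on:
$$\Phi_{A_i}(u_i)=\Big(\sum_{v\in A_i}p_v\Big)^{a_i}\Phi_{A_i}(w_i).$$
It commutes with the first factor, and it kills the second, whose degree is less than $d\leq T_j$. So this partition contributes nothing to $\pi_\theta$. A partition of a tree into $k$ subtrees cuts exactly $k-1$ edges. Hence in each remaining partition the parts are $B_1,\dots,B_k$, in some order.

The elements $z^{B_i\cup\cdots\cup B_j}$, for $i\leq j$, have the same brackets as the matrix units $E_{i,j+1}$. Therefore the partition with $A_{\kappa(j)}=B_j$ for all $j$ has coefficient $c_\kappa$, and:
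\begin{equation}\label{eq_chain}
\pi_\theta(f(u_1,\dots,u_k))=\sum_\kappa c_\kappa\,\Lambda\Big(\prod_{j=1}^k\pi_{\tau_j}(u_{\kappa(j)})(p_j)\Big).
\end{equation}
Here $\Lambda$ applies $\prod_{j<k}(\partial_j-\partial_{j+1})^{T_j}$ and then sets $p_1=\cdots=p_{k-1}=0$ and $p_k=P$.

Pass to the coordinates $q_j=p_1+\cdots+p_j$. Then $\partial/\partial q_j=\partial_j-\partial_{j+1}$ for $j<k$. So, up to the non-zero factor $C=T_1!\cdots T_{k-1}!$, the map $\Lambda$ extracts the coefficient of $q_1^{T_1}\cdots q_{k-1}^{T_{k-1}}$, as a polynomial in $q_k=P$. Since $p_j=q_j-q_{j-1}$, with $q_0=0$, we see that:
\begin{itemize}
\item $\Lambda(p_1^{b_1}\cdots p_k^{b_k})=0$ if $b_1+\cdots+b_j>T_1+\cdots+T_j$ for some $j<k$;
\item $\Lambda(p_1^{T_1}\cdots p_k^{T_k})=CP^{T_k}$.
\end{itemize}
By \eqref{eq_linear} we have $\pi_{\tau_i}(u_i)=\lambda_iP^{T_i}$. Thus the identity permutation contributes $c_{\mathrm{id}}\lambda_1\cdots\lambda_kCP^{T_k}\neq0$ to \eqref{eq_chain}.

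For any other $\kappa$, let $j$ be the least index with $\kappa(j)\neq j$. Then $j<\kappa(j)\leq k$. The first $j-1$ factors in the product have degrees $T_1,\dots,T_{j-1}$. The $j$-th factor is divisible by $p_j^{a_{\kappa(j)}}$, and $a_{\kappa(j)}>T_{\kappa(j)}-d\geq T_j$. Hence $\kappa$ contributes zero.
\end{proof}

\section{Growth of prime Lie algebras}\label{sec:prime}

\begin{proof}[Proof of Theorem \ref{thm_prime}]
We first encode $r$ by a set of odd integers. Put $r(0)=0$ and:
$$s(m)=\min_{0\leq j\leq m}\left(r(j)+m-j\right).$$
Then $s(m)=\min\{s(m-1)+1,\,r(m)\}$, so $s\leq r$ and each increment of $s$ is $0$ or $1$. Also $s(2n)\geq r(n)$: indeed, $r(j)\geq r(n)$ when $j\geq n$, while $2n-j\geq n\geq r(n)$ when $j\leq n$. Let:
$$\Sigma=\{2m-1:\ m\geq 1,\ s(m)>s(m-1)\}.$$
This set has exactly $s(m)$ elements in $[1,2m-1]$.

\smallskip
\noindent\textit{Construction.} Let $o$ be the test with one vertex and operator $1$, and let $\omega_d=o*_do$. Each family $\{o,\omega_d\}$ is closed. Starting from $\cC_0=\{o\}$ and $T_0=1$, we define finite closed families $\cC_k$ inductively. Given $\cC_{k-1}$, put:
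$$\cD_k=\cC_{k-1}\cup\{\omega_d:\ d\in\Sigma,\ d\leq k\}.$$
By Lemma \ref{lem_graft}, there is a number $c_k$ such that $|\cD_k[T]|\leq c_k$ for \textit{all} $T$. Since $r$ is non-decreasing and unbounded, we can choose $T_k\geq4T_{k-1}$ with:
$$r(T_k)\geq c_1+\cdots+c_k.$$
Put $\cC_k=\cD_k\cup\cD_k[T_k]$, which is closed by Lemma \ref{lem_graft}. Finally, let:
$$\cC=\bigcup_{k\geq0}\cC_k,\qquad\g=\FL/I(\cC).$$
By Lemma \ref{lem_ideal}, $\g$ is a graded Lie algebra generated by two elements of degree one. With respect to these, $\gamma_\g(n)=\sum_{m\leq n}\dim_F\g_m$.

\smallskip
\noindent\textit{Upper bound.} Consider the tests in $\cC$ of order less than $n$. Apart from $o$, there are at most $s(n)\leq r(n)$ tests $\omega_d$. The others lie in the families $\cD_k[T_k]$ with $T_k<n$, and by the choice of the $T_k$ there are at most $r(n)$ of them. Lemma \ref{lem_ideal} gives $\dim_F\g_n\leq2+2r(n)$. Hence:
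$$\gamma_\g(n)\leq4nr(n).$$

\smallskip
\noindent\textit{Lower bound.} Let $S$ be the tree with two vertices, with variables $p$ at the child and $p'$ at the root. By Lemma \ref{lem_Phi}:
$$\Phi_S([y_a,y_b])=p^a(p')^b-p^b(p')^a.$$
So every antisymmetric form of degree $m-2$ is the image of an element of $\FN$ of degree $m$. For each $d\in\Sigma$ with $d\leq m-2$, choose $g_d\in\FN$ of degree $m$ such that:
$$\Phi_S(g_d)=(p-p')^d(p+p')^{m-2-d}.$$
Then $\pi_{\omega_e}(g_d)=0$ for $e>d$, whereas $\pi_{\omega_d}(g_d)=2^dd!\,P^{m-2-d}\neq0$. Thus the $g_d$ are linearly independent modulo $I(\cC)$. For $m\geq4n+1$ this yields $\dim_F\g_m\geq s(2n)\geq r(n)$, and so:
$$\gamma_\g(5n)\geq nr(n).$$
Together with the upper bound, this proves that $\gamma_\g(n)\sim nr(n)$.

\smallskip
\noindent\textit{Ideals.} We claim that if $k\geq2$, if $\fa_1,\dots,\fa_k$ are non-zero ideals of $\g$, and if $f$ is a non-zero multilinear Lie polynomial in $k$ variables, then:
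$$f(\fa_1,\dots,\fa_k)\neq0.$$
Taking $f=[t_1,t_2]$ shows that $\g$ is prime. Taking $\fa_1=\cdots=\fa_k$ shows that no non-zero ideal satisfies a multilinear identity, and hence that none satisfies any polynomial identity.

The top homogeneous components of the elements of $\fa_i$ span a non-zero graded ideal $\gr\fa_i$. If $f(\fa_1,\dots,\fa_k)=0$, then also $f(\gr\fa_1,\dots,\gr\fa_k)=0$. We may therefore assume that the $\fa_i$ are graded. After renumbering, we may also assume that $t_1\cdots t_k$ has a non-zero coefficient in $f$.

Each $\fa_i$ contains a non-zero homogeneous element of $\FN/I(\cC)$. Indeed, if it contains $\lambda x+\mu y$ with $\lambda\neq0$, then it contains $y_1$, and $\pi_o(y_1)=P\neq0$. Lift such elements to homogeneous $w_i\in\FN$, of degree at most $d$, say. Choose $\tau_i\in\cC$ with $\pi_{\tau_i}(w_i)\neq0$. Take $l$ so large that $\tau_1,\dots,\tau_k\in\cC_l$ and $T_{l+1}\geq d$. Then $\tau_1*_{T_{l+1}}\tau_2\in\cC_{l+1}$, and inductively:
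$$\theta=\left(\cdots(\tau_1*_{T_{l+1}}\tau_2)\cdots\right)*_{T_{l+k-1}}\tau_k\in\cC_{l+k-1}.$$
Lemma \ref{lem_chain} applies to $\theta$. It provides $a_1,\dots,a_k$ such that $f(X^{a_1}w_1,\dots,X^{a_k}w_k)$ does not lie in $I(\cC)$. The image of $X^{a_i}w_i$ belongs to $\fa_i$, so the claim follows.
\end{proof}

\section{A simple ideal of codimension one}\label{sec:simple}

For Theorem \ref{thm_simple}, we construct a simple associative algebra with a derivation, generated by the derivatives of one element.

Let $m_1,m_2,\dots\geq2$ be integers tending to infinity. Let $V_k$ be a vector space with basis $v_0,\dots,v_{m_k-1}$. Let $s_k\in\End V_k$ be the nilpotent shift $v_i\mapsto v_{i+1}$, and let $e_k\in\End V_k$ send $v_{m_k-1}$ to $v_0$ and the other basis vectors to zero. Then $e_ks_k^ae_k$ equals $e_k$ for $a=m_k-1$, and is zero otherwise. We work in the algebra:
$$Q=\prod_{l\geq1}\End(V_1\otimes\cdots\otimes V_l)\Big/\bigoplus_{l\geq1}\End(V_1\otimes\cdots\otimes V_l).$$
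The algebras $\End V_k$ embed in $Q$ and commute with each other. The first $k$ of them generate a matrix algebra $M_k=\End(V_1\otimes\cdots\otimes V_k)$. Let $\xi_k,\eta_k\in Q$ be represented by the sequences:
$$(s_k+s_{k+1}+\cdots+s_l)_{l\geq k},\qquad(e_k+e_ke_{k+1}+\cdots+e_ke_{k+1}\cdots e_l)_{l\geq k}.$$
Then $\xi_{k+1}$ and $\eta_{k+1}$ commute with $M_k$, and:
$$\xi_k=s_k+\xi_{k+1},\qquad\eta_k=e_k(1+\eta_{k+1}).$$
Let $\Delta=\ad\xi_1$. This derivation acts on $\End V_k$ as $\ad s_k$, and $\Delta^a\eta_k=(\ad\xi_k)^a\eta_k$. Let $B\subseteq Q$ be the unital subalgebra generated by the elements $\Delta^a\eta_1$, $a\geq0$. It is stable under $\Delta$.

By the binomial formula, $\eta_k\xi_k^a\eta_k$ vanishes for $a<m_k-1$, and equals $e_k(1+\eta_{k+1})^2$ for $a=m_k-1$. In particular, $\eta_k^2=0$ for all $k$. It follows that:
\begin{equation}\label{eq_delay}
(\Delta^a\eta_k)(\Delta^b\eta_k)=
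\begin{cases}
0&\text{if }a+b<m_k-1,\\
(-1)^ae_k(1+2\eta_{k+1})&\text{if }a+b=m_k-1.
\end{cases}
\end{equation}
Put:
$$B_{k,n}=M_k+\sum_{a=0}^nM_k\,\Delta^a\eta_{k+1}.$$
Since $\eta_1\in M_k+M_k\eta_{k+1}$, this space contains $\eta_1,\Delta\eta_1,\dots,\Delta^n\eta_1$. By \eqref{eq_delay}, it is a subalgebra whenever $2n<m_{k+1}-1$.

\begin{lem}\label{lem_B}
The algebra $B$ contains every $M_k$. It is locally finite dimensional and simple, and its center is $F$.
\end{lem}

\begin{proof}
Assume that $\eta_k\in B$, and write $m=m_k$. By \eqref{eq_delay}:
$$e_k=2\eta_k-\eta_k\,\Delta^{m-1}\eta_k\in B.$$
Hence for every $t\in F$, the algebra $B$ contains $\exp(ts_k)e_k\exp(-ts_k)$, which is the finite sum $\sum_at^a\Delta^ae_k/a!$. This is the rank one operator $v(t)\otimes\varphi(t)$, where $v(t)=\exp(ts_k)v_0$ and $\varphi(t)=v_{m-1}^*\circ\exp(-ts_k)$. We have $\varphi(t)(v(t'))=(t'-t)^{m-1}/(m-1)!$, so $B$ contains $v(t)\otimes\varphi(t')$ whenever $t\neq t'$. Let $t$ and $t'$ run over two disjoint sets of $m$ scalars. By Vandermonde's determinant, the resulting operators span $\End V_k$.

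Furthermore, $e_k\eta_{k+1}=\eta_k-e_k\in B$. The element $e_k$ generates $\End V_k$ as an ideal, and $\eta_{k+1}$ commutes with $\End V_k$, so $\eta_{k+1}\in B$. By induction, $B$ contains all $M_k$ and all $\eta_k$.

Every finite subset of $B$ lies in some $B_{k,n}$ with $2n<m_{k+1}-1$. Thus $B$ is locally finite dimensional.

Now take $0\neq b\in B_{k,n}$, with $2n<m_{k+1}-1$. The elements $\Delta^a\eta_{k+1}$ commute with $M_k$. Using the matrix units of $M_k$, we therefore find in the ideal generated by $b$ a non-zero element of the form:
$$\lambda+z,\qquad\lambda\in F,\quad z=\sum_{a=0}^n\lambda_a\Delta^a\eta_{k+1}\quad(\lambda_a\in F).$$
Here $z^2=0$, so $\lambda+z$ is invertible if $\lambda\neq0$. If $\lambda=0$, let $c$ be the largest index with $\lambda_c\neq0$. By \eqref{eq_delay}:
$$z\cdot\left(\Delta^{m_{k+1}-1-c}\eta_{k+1}\right)\cdot(1-2\eta_{k+2})=(-1)^c\lambda_ce_{k+1},$$
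and again the ideal contains $1$. Thus $B$ is simple.

Finally, a central element of $B$ lying in $B_{k,n}$ commutes with $M_k$, so it has the form $\lambda+z$ as above. Then $z$ is central and nilpotent, and hence $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_simple}]
Put $m_1=2$. Given $m_1,\dots,m_k$, choose $n_k\geq k$ with $r(n_k)\geq28\dim_FM_k$, and put $m_{k+1}=2n_k+2$. Let $B$ be the corresponding algebra, let $R=\Mat_3(B)$, and extend $\Delta$ to $R$ entrywise. Define:
$$\s=[R,R],\qquad\h=F\Delta\ltimes\s.$$

We use Herstein's theorem \cite[Chapter~1]{Her}: if $R$ is a simple ring of characteristic different from $2$, then every proper Lie ideal of $[R,R]$ is contained in the center of $R$. By Lemma \ref{lem_B}, our $R$ is simple with center $F$. Also $1\notin[R,R]$, as one sees by taking traces in the regular representation of a finite dimensional unital subalgebra. Hence $\s$ is simple. It contains $\mathfrak{sl}_m(F)$ for arbitrarily large $m$, so $\h$ satisfies no polynomial identity.

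Write $E_{ij}(b)$ for the matrix with entry $b$ in position $(i,j)$ and zeros elsewhere. The Lie algebra $\s$ is generated by the $E_{ij}(b)$ with $i\neq j$, because:
$$E_{ii}(ab-ba)=[E_{ij}(a),E_{ji}(b)]-[E_{ij}(ba),E_{ji}(1)].$$
Let $\h'$ be the subalgebra generated by $\Delta$, by $E_{12}(\eta_1)$ and by the $E_{ij}(1)$ with $i\neq j$. Consider the space of all $b\in B$ such that $E_{ij}(b)\in\h'$ for all $i\neq j$. It contains $1$ and is stable under $\Delta$. For distinct $i,j,l$ we have $[E_{ij}(a),E_{jl}(b)]=E_{il}(ab)$, so this space also contains $\eta_1$ and is closed under products. It is therefore all of $B$, and $\h'=\h$.

A bracket of at most $n_k$ of these generators lies in $F\Delta+\Mat_3(B_{k,n_k})$. Hence:
$$\gamma_\h(n_k)\leq1+9(n_k+2)\dim_FM_k\leq28n_k\dim_FM_k\leq n_kr(n_k).$$

It remains to determine the ideals. Let $\fa$ be a non-zero ideal of $\h$. If $\fa\cap\s=0$, then $\s\cong\h/\fa$ is finitely generated. This is impossible, since $\s$ is infinite dimensional and locally finite dimensional. So $\fa\supseteq\s$, which means that $\fa=\s$ or $\fa=\h$.
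\end{proof}

\section{Remarks and applications}\label{sec:remarks}

\begin{cor}\label{cor_GK}
Over any field of characteristic zero and for every $\alpha\in[1,2]$, there exists a two-generated prime Lie algebra $\g$ with $\GKdim\g=\alpha$ which satisfies no polynomial identity.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm_prime} with $r(n)=\lceil n^{\alpha-1}\rceil$ if $\alpha>1$, and with $r(n)=\lceil\log_2(n+1)\rceil$ if $\alpha=1$.
\end{proof}

For $\alpha<2$, these Lie algebras cannot inherit their growth from associative algebras. Indeed, a finitely generated associative algebra containing $\g$ as a Lie subalgebra has dimension at least $2$. Otherwise it would have at most linear growth by Bergman's theorem, while $\gamma_\g(n)/n$ is unbounded.

In a finitely generated associative algebra of Gelfand--Kirillov dimension one, every locally nilpotent ideal is nilpotent \cite{SSW}. This also has no Lie analog:

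\begin{cor}\label{cor_radical}
The algebra $\g$ constructed in Section \ref{sec:prime} has an ideal of codimension one which is locally nilpotent and satisfies no polynomial identity.
\end{cor}

\begin{proof}
We need only show that $\FN/I(\cC)$ is locally nilpotent. The trees of the tests in $\cC_k$ have at most $2^{k+1}$ vertices. A test in $\cC$ with $m>2$ vertices therefore belongs to $\cD_k[T_k]$ for some $k$ with $2^{k+1}\geq m$, and its order is at least $T_k\geq4^k\geq m^2/4$.

Let $w$ be a bracket of $m$ elements of $\{y_0,\dots,y_a\}$. By Lemma \ref{lem_Phi}(4), $\Phi_S(w)$ vanishes unless $|S|=m$, and its degree is at most $am$. Hence $w\in I(\cC)$ whenever $m>\max\{2,4a\}$. So $y_0,\dots,y_a$ generate a nilpotent subalgebra of $\g$, for every $a$.
\end{proof}

Thus Theorem \ref{thm_prime} controls the growth at every scale but produces a locally nilpotent ideal. Theorem \ref{thm_simple} avoids such ideals, but controls the growth only along a subsequence. We do not know whether the two features can be combined. That is, can a finitely generated Lie algebra of characteristic zero with no non-zero locally nilpotent ideal, for instance a simple one, have Gelfand--Kirillov dimension strictly between $1$ and $2$?

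\end{document}
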